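# Tracing $k$ Attackers by Packet Marking Takes Exactly $k$ Header Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In probabilistic packet marking, stateless routers randomly rewrite a few header bits of each packet, so that the victim of a flooding attack can reconstruct the paths that the packets took. Adler showed that one bit suffices for a single path of any length $n$. For $k$ paths he proved that $\log(2k-1)$ bits are necessary, and he nearly matched this bound for a restricted attacker. This paper settles the unrestricted case, in which the attacker chooses both the sources and the initial headers. For all large $n$, exactly $k$ header bits are necessary and sufficient. With any fixed number $b\ge k$ of bits, the optimal number of packets is $2^{\Theta(n^k)}$. If the victim may return a list of bounded size, it is $2^{\Theta(n^k/2^b)}$ throughout the range $k\le b\le\log n-O(1)$. Finally, when all the paths have the same known length, exactly $2k$ header values are necessary and sufficient.

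## I. Introduction

IP traceback is the problem of locating the sources of a stream of packets whose return addresses are forged. In *probabilistic packet marking*, suggested by Burch and Cheswick [3] and developed by Savage et al. [10], every packet carries a short header that the routers on its path modify at random. The routers keep no state, and the victim reconstructs the paths from the statistics of many headers. A basic difficulty is that the attacker can forge the initial header as well [7]. Practical schemes respond with long checksums or authentication [5], [11].

The information-theoretic study of the problem was initiated by Adler [1]. He proved that a single path, described by $n$ bits, can be traced with a one-bit header, and that with $b$ bits the number of packets needed is roughly $2^{\Theta(n/2^b)}$. For $k$ paths he showed that $\log(2k-1)$ bits are necessary. He also gave a scheme with $\lceil\log(2k+1)\rceil$ bits for a restricted setting, in which the attacker does not choose the initial headers. Adler, Edmonds and Matoušek [2] sharpened the single-path bounds and treated a wider, but still restricted, class of multi-path attacks. To the best of our knowledge, the header length needed against an unrestricted attacker has remained open.

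We consider the following setting. The victim is the root of a binary tree of height $n$. The attacker picks at most $k$ nodes, and chooses the source and the initial header of every packet. For each source that sends a noticeable share of the traffic, the victim must find a path through that source. We ask how short the header can be, and how many packets are then required.

The answer is $k$ bits, which is exponentially more than in the restricted setting. In the lower bound, each source close to the victim disables half of the remaining dimensions of the header statistics. A related argument shows that the logarithm of the number of packets must grow like $n^k$. Both bounds hold even if every router knows its location, and both are met by schemes in which all routers run the same rule.

Section II fixes the model, and Section III reduces decoding to a condition on pairs of attacks. Section IV proves the two lower bounds, and Section V meets them with a $k$-bit scheme. Section VI determines the gain from longer headers, and then the header size needed when all sources are leaves. Section VII lists some remaining questions.

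## II. Definitions and Preliminaries

Logarithms are to base 2. We write $\|\cdot\|$ for the $\ell_1$ norm and $\|\cdot\|_\infty$ for the maximum norm. We fix an integer $k\ge2$ and a *sensitivity* $\beta\le1/k$ such that $1/\beta$ is an integer. Asymptotic notation refers to $n\to\infty$, and its constants may depend on $k$ and $\beta$.

The *nodes* are the binary strings of length at most $n$. The *root* is the empty string, and the *leaves* are the strings of length $n$. We write $u\preceq v$, and say that $v$ is *below* $u$, if $u$ is a prefix of $v$ (possibly $u=v$). The *height* of $u$ is $n-|u|$. An *antichain* is a set of nodes none of which is a proper prefix of another.

A header takes one of $B$ values, so $B=2^b$ for a $b$-bit header. A *marking scheme* assigns a stochastic matrix to every edge. A packet travels from its source to the root, and on each edge its header is transformed by that edge's matrix, independently of all other packets. The edge from $ua$ to $u$ has *direction* $a\in\{0,1\}$. A scheme is *uniform* if the matrix of an edge depends only on its direction. The matrices may depend on $n$, $k$ and $\beta$. Our constructions are uniform, and our lower bounds apply to all schemes.

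Let $q_{x,s}\in\mathbb R^B$ be the law of the received header when the header at node $x$ is $s$. We write $q_x=q_{x,s_0}$ for one fixed value $s_0$. The *cell* of $x$ is
$$C_x=\operatorname{conv}\{q_{x,s}: s\text{ is a header value}\}.$$
Note that $u\preceq v$ implies $C_v\subseteq C_u$.

An *attack* is a sequence of $T$ pairs (source, initial header) whose sources form an antichain of size at most $k$. The antichain condition only means that a packet passing through several attacking nodes is charged to the one nearest to the victim. A source is *heavy* if it sends at least $\beta T$ packets. Guarantees for all attacks extend to random attacks by conditioning.

An internal node can imitate any node below it. Hence, as in [1], the victim is asked for paths that pass through the sources.

**Definition 1.** A set of leaves is *complete* for an attack if every heavy source is a prefix of one of its members. It is *sound* if each of its members has a source as a prefix.

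1. A scheme is an *$L$-list tracing scheme* with $T$ packets if some decoder always returns at most $L$ leaves and, for every attack, returns a complete set with probability at least $2/3$.
2. It is an *exact tracing scheme* if some decoder always returns at most $1/\beta$ leaves and, for every attack, returns a complete and sound set with probability at least $2/3$.

A *mixture* is a probability distribution $\mu$ on pairs $(x,s)$ whose nodes, again called sources, form an antichain of size at most $k$. We put
$$P_\mu=\sum_{x,s}\mu(x,s)\,q_{x,s},\qquad \mu[u]=\sum_{x\succeq u}\sum_s\mu(x,s).$$
The empirical distribution of an attack is a mixture. The empirical distribution $\hat P$ of the received headers is called the *profile*.

**Lemma 2.** *Let $\mu$ be the mixture of an attack with $T\ge9B/\delta^2$ packets. Then $\|\hat P-P_\mu\|\le\delta$ with probability at least $2/3$.*

*Proof.* The entry $\hat P(s)$ has mean $P_\mu(s)$ and variance at most $P_\mu(s)/T$. By Cauchy–Schwarz, $\mathbb E\|\hat P-P_\mu\|\le\sqrt{B/T}\le\delta/3$. Apply Markov's inequality. ∎

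## III. Separating Schemes

One profile may be explained by many mixtures, with sources at different depths. We show that decoding is possible if any two explanations agree on the traffic through every node that neither of them hides.

A mixture *exposes* a node $u$ if none of its sources is a proper prefix of $u$. Throughout the paper,
$$\varepsilon=\beta^2\,2^{-n}/12 .$$

**Definition 3.** A scheme is *$\delta$-separating* if $|\mu[u]-\nu[u]|\le\varepsilon$ whenever $\mu$ and $\nu$ are mixtures that both expose $u$ and satisfy $\|P_\mu-P_\nu\|\le2\delta$.

**Lemma 4.** *A $\delta$-separating scheme is an exact tracing scheme with $\lceil9B/\delta^2\rceil$ packets. This remains true if the sources of all attacks and mixtures are restricted to be leaves.*

*Proof.* Call a mixture $\nu$ *consistent* if $\|P_\nu-\hat P\|\le\delta$. By Lemma 2 we may assume that the true mixture $\mu$ is consistent. (Whenever the procedure below is undefined or yields too many leaves, the decoder returns nothing.)

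Let $\mathcal E$ be the set of nodes exposed by some consistent mixture. A mixture that exposes a node also exposes its parent and its sibling. So $\mathcal E$ is a subtree in which every node has two children or none, and we call nodes of the second kind *terminal*. For each $u\in\mathcal E$, pick a consistent $\nu$ that exposes $u$, and set $W(u)=\nu[u]$. Let $\hat W(u)$ be the sum of $W(y)$ over the terminal nodes $y\succeq u$.

If $u$ is not terminal, then one consistent mixture exposes all of $u,u0,u1$, and separation gives $|W(u)-W(u0)-W(u1)|\le3\varepsilon$. There are fewer than $2^n$ such nodes. Hence every node $u$ exposed by $\mu$ satisfies
$$|\hat W(u)-\mu[u]|\le3\cdot2^n\varepsilon=\beta^2/4 .$$

Call $u\in\mathcal E$ *large* if $\hat W(u)\ge\beta-\beta^2/4$. For each large $u$ with no large child, the decoder finds a terminal $y\succeq u$ that maximizes $W(y)$, and outputs a leaf below $y$.

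These nodes $u$ form an antichain, and
$$\hat W(\mathrm{root})\le1+\beta^2/4<(1/\beta+1)(\beta-\beta^2/4).$$
So at most $1/\beta$ leaves are returned. A heavy source is exposed by $\mu$ and is therefore large, so the output is complete.

For soundness, note that each chosen $y$ has $W(y)\ge2^{-n}\beta/2>\varepsilon$. Suppose that no true source is a prefix of $y$. Then $\mu$ exposes $y$, and $\mu[y]>0$, so some source lies strictly below $y$. Thus $y$ is not a leaf and $\mu$ exposes its children. This is impossible, since $y$ is terminal. ∎

## IV. Bounds

In this section we fix an arbitrary $L$-list tracing scheme with $B$ header values and $T$ packets. For a set $Z$ of nodes, define the symmetric convex body
$$N(Z)=\operatorname{conv}\Big(\{e\in\mathbb R^B:\|e\|\le1/T\}\cup\bigcup_{z\in Z}(C_z\cup-C_z)\Big).$$
It describes the differences that can be concealed by sampling noise and by sources in $Z$. Put
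$$\gamma=\frac1{40L},\qquad h_0=\lceil(B+1)\log(81L)\rceil .$$

**Lemma 5.** *Let $Z$ be an antichain with $|Z|\le k-1$, and let $y$ be a leaf. Among the leaves $x$ with no prefix in $Z$, fewer than $2L$ satisfy $q_x-q_y\in\gamma N(Z)$.*

*Proof.* Suppose that $x_1,\dots,x_{2L}$ are distinct leaves of this kind. Write
$$q_{x_i}-q_y=a_i-a_i'+e_i,$$
where $\|e_i\|\le\gamma/T$, and each of $a_i,a_i'$ is a nonnegative combination of vectors $q_{z,s}$, $z\in Z$, with total weight at most $\gamma$. Put
$$V=q_y+\sum_ja_j,\qquad V_i=q_{x_i}+a_i'+\sum_{j\ne i}a_j=V+e_i .$$
Then $V_i/\|V_i\|=P_{\mu_i}$ for a mixture $\mu_i$ with sources in $Z\cup\{x_i\}$ that gives $Z$ weight at most $2L\gamma=1/20$.

Draw $T$ pairs independently from $\mu_i$. By Markov's inequality, with probability at least $9/10$ the leaf $x_i$ sends at least half of the packets, and is then heavy. So the decoder outputs $x_i$ with probability at least $3/5$.

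The total variation distance between $P_{\mu_i}$ and $V/\|V\|$ is at most $\gamma/T$. Hence, on $T$ independent samples from $V/\|V\|$, the decoder outputs each $x_i$ with probability at least $3/5-\gamma>1/2$. Its expected output size then exceeds $L$, a contradiction. ∎

**Lemma 6.** *Let $u\notin Z$ be a node of height $h$ such that $Z\cup\{u\}$ is an antichain of size at most $k$. Let $K\supseteq N(Z)$ be a convex body, some translate of which contains $C_u$. Then*
$$\log\frac{\operatorname{vol}K}{\operatorname{vol}N(Z)}\ge h-h_0 .$$

*Proof.* Take a maximal set $Y$ of leaves below $u$ such that $q_y-q_{y'}\notin\gamma N(Z)$ for distinct $y,y'\in Y$. Maximality and Lemma 5 give $|Y|\ge2^h/(2L)$. The bodies $q_y+\frac\gamma2N(Z)$, $y\in Y$, are disjoint and lie in one translate of $(1+\frac\gamma2)K$. Therefore
$$|Y|\le(1+2/\gamma)^B\,\frac{\operatorname{vol}K}{\operatorname{vol}N(Z)},$$
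and $1+2/\gamma\le81L$. ∎

Our first application concerns the header length. Of any two sibling nodes, one dominates the other in at least half of the dimensions that are not yet concealed. We place a source at that node and continue from its sibling.

**Theorem 7.** *If $B=2^b$ with $1\le b<k$, then $n\le h_0+b+2^b(b+2)^2$. In particular, for all large $n$, tracing $k$ sources requires at least $k$ header bits, even with lists of size $2^{o(n)}$.*

*Proof.* We may assume $n\ge b$. For $f\in\mathbb R^B$ and a node $u$, let
$$\omega_u(f)=\max_{q,q'\in C_u}\langle f,q-q'\rangle,\qquad Q_u(f)=\sum_{\{s,s'\}}\langle f,q_{u,s}-q_{u,s'}\rangle^2 .$$
Then $\omega_u^2\le Q_u\le\frac12B^2\omega_u^2$. Since cells are nested, $Q_{ua}\le B^2Q_u$. Put $\alpha=6B^2$.

We construct a path $u_0=\mathrm{root},u_1,\dots,u_b$. Let $z_j$ be the sibling of $u_j$, and define the positive definite form
$$\Gamma_j(f)=T^{-2}\langle f,f\rangle+\sum_{i=1}^jQ_{z_i}(f).$$
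Along with $u_j$ we construct a subspace $U_j\subseteq\mathbb R^B$ such that
$$\operatorname{codim}U_j<2^{b-j},\qquad Q_{u_j}\le\alpha^j\Gamma_j\ \text{ on }U_j .$$
For $j=0$ take the constant vectors, on which $Q_{u_0}$ vanishes.

Given $u_j$ and $U_j$, let $V$ be the $\Gamma_j$-orthogonal complement of $U_j$. The form $Q_{u_j0}-Q_{u_j1}$ is semidefinite, of one sign or the other, on some subspace $V'\subseteq V$ with $\dim V'\ge\frac12\dim V$. Name the children of $u_j$ as $v=u_{j+1}$ and $z=z_{j+1}$ so that $Q_v\le Q_z$ on $V'$. Then $U_{j+1}=U_j\oplus V'$ has the required codimension. For $f=g+g'$ with $g\in U_j$ and $g'\in V'$,
$$\begin{aligned}
Q_v(f)&\le2Q_v(g)+2Q_z(g')\le2Q_v(g)+4Q_z(g)+4Q_z(f)\\
&\le\alpha Q_{u_j}(g)+4Q_z(f)\le\alpha^{j+1}\Gamma_j(g)+4Q_z(f)\le\alpha^{j+1}\Gamma_{j+1}(f).
\end{aligned}$$
The last step uses $\Gamma_j(g)\le\Gamma_j(f)$, which holds by orthogonality. This completes the construction, and $U_b=\mathbb R^B$.

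Let $Z=\{z_1,\dots,z_b\}$ and $H(f)=\max_{e\in N(Z)}\langle f,e\rangle$. We have $\|f\|_\infty/T\le H(f)$, and $\omega_z\le2H$ for $z\in Z$. Hence
$$\omega_{u_b}^2\le\alpha^b(B+2bB^2)H^2\le R^2H^2,\qquad R=2^{(b+2)^2}.$$
This inequality of support functions means that $C_{u_b}-C_{u_b}\subseteq R\,N(Z)$. The set $Z\cup\{u_b\}$ is an antichain of size $b+1\le k$. Lemma 6 with $K=R\,N(Z)$ now gives $n-b-h_0\le B\log R$. ∎

The second application bounds the number of packets. Volume ratios multiply as sources are added, and this leads to Pascal's recurrence.

**Theorem 8.** *If $n\ge h_0$, then*
$$\log T\ge\frac1B\binom{n-h_0}{k}.$$

*Proof.* Let $\Phi(u\mid Z)=\log\operatorname{vol}N(Z\cup\{u\})-\log\operatorname{vol}N(Z)$, which is nonnegative. Since $C_u$ contains $C_{u0}$ and $C_{u1}$,
$$\Phi(u\mid Z)\ge\Phi(u0\mid Z)+\Phi(u1\mid Z\cup\{u0\}).\tag{1}$$

Let $1\le r\le k$, let $u\notin Z$ have height $h\ge h_0$, and let $Z\cup\{u\}$ be an antichain with $|Z|\le k-r$. We claim that $\Phi(u\mid Z)\ge\binom{h-h_0}{r}$. This is trivial for $h=h_0$. For $r=1$ it is Lemma 6 with $K=N(Z\cup\{u\})$. In the remaining cases, (1) and induction on $h$ give
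$$\Phi(u\mid Z)\ge\binom{h-1-h_0}{r}+\binom{h-1-h_0}{r-1}=\binom{h-h_0}{r}.$$

Finally, $N(\{\mathrm{root}\})$ is the unit $\ell_1$ ball, so $\Phi(\mathrm{root}\mid\emptyset)=B\log T$. Apply the claim with $r=k$. ∎

## V. A Construction with $k$ Header Bits

We now meet both bounds. The scheme runs $k$ independent copies of Adler's one-bit rule [1], with survival probabilities of very different magnitudes. Each bit can be used to discard the traffic that branches off at one node, and it does so accurately enough that all lower bits remain readable.

**Construction A.** Put
$$\rho_1=\frac1{64k^2},\qquad\eta=\varepsilon\rho_1,\qquad\rho_i=\eta\,(\rho_1\cdots\rho_{i-1})^n\quad(2\le i\le k).$$
The header consists of $k$ bits. On an edge of direction $a$, independently for each $i$, the $i$th bit is kept with probability $\rho_i$ and is replaced by $a$ otherwise. □

Two mixtures may have $2k$ sources between them, so we cannot spend a bit on every branch. The following lemma handles the branches that are used by only one of the two.

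**Lemma 9.** *Let $d_1,\dots,d_m$ be distinct positive integers, and let $z_1,\dots,z_m\ge1$ satisfy $z_{t+1}>16m^2z_t$. Suppose that real numbers $c_j$ and $\theta_{tj}$ satisfy $\frac12\le|\theta_{tj}|\le1$ and*
$$\Big|\sum_j\theta_{tj}\,c_j\,z_t^{d_j}\Big|\le R\qquad(1\le t\le m).$$
*Then $|c_j|\le4R/z_1$ for all $j$.*

*Proof.* Assume that some $c_j$ is nonzero, and let $M_t=\max_j|c_j|z_t^{d_j}$. Say that $j$ *leads* at $t$ if $|c_j|z_t^{d_j}\ge M_t/(4m)$.

Suppose that $j$ leads at $t$ and $j'$ leads at $t+1$. Comparing these two terms at $t$ and at $t+1$ gives $(z_{t+1}/z_t)^{d_j-d_{j'}}\le16m^2$, so $d_j\le d_{j'}$. If two indices led at every $t$, there would thus be $m+1$ distinct exponents. Hence exactly one index leads at some $t$. For this $t$ we have $R\ge M_t/2-M_t/4$, while $|c_j|z_1\le M_t$ for all $j$. ∎

**Lemma 10.** *Construction A is $\delta$-separating for $\delta=\eta\,(\rho_1\cdots\rho_k)^n$.*

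*Proof.* Let $\mu$ and $\nu$ expose a node $u=u_1\cdots u_\ell$, and let $\|P_\mu-P_\nu\|\le2\delta$. By symmetry we may assume that $M=\mu[u]\ge\nu[u]$, and also that $M>0$. Below, $\mathbb E$ refers to one packet with a given source and initial header. Its received bits $Y_1,\dots,Y_k$ are independent. The proof has four steps.

*1) Classes.* A source below $u$ has *class* $\ell$. Any other source is incomparable with $u$, and its class is the length $j<\ell$ of its longest common prefix with $u$.

For a node $v$, let $t_i(v)=(1-\rho_i)\sum_{j=1}^{|v|}v_j\rho_i^{j-1}$. Every packet from a source below $v$ satisfies $0\le\mathbb EY_i-t_i(v)\le\rho_i^{|v|}$. Put $X_i=Y_i-t_i(u)$ and $\sigma_j=1-2u_{j+1}\in\{\pm1\}$. Then $|X_i|\le1$, and
$$\begin{aligned}
\sigma_j\rho_i^{-j}\,\mathbb EX_i&\in[1-2\rho_i,\,1]&&\text{in class }j<\ell,\\
\rho_i^{-\ell}\,\mathbb EX_i&\in[0,1]&&\text{in class }\ell .
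\end{aligned}\tag{2}$$

A class $j<\ell$ is *shared* if it contains sources of both mixtures, and *private* if it contains sources of exactly one. Let there be $k-r$ shared classes and $m$ private ones. Since $\mu$ has a source in class $\ell$, we have $r\ge1$ and
$$m\le2r-1,\qquad\text{with }\ m\le2r-2\ \text{ if }\nu[u]>0.\tag{3}$$

*2) Test functions.* Number the shared classes as $j_k<j_{k-1}<\dots<j_{r+1}$. For $i>r$ and $A\subseteq\{1,\dots,r\}$, define
$$G_i=1-\sigma_{j_i}\rho_i^{-j_i}X_i,\qquad F_A=\prod_{i>r}G_i\ \prod_{i\in A}\rho_i^{-\ell}X_i .$$
The factor with index $i$ is at most $\rho_i^{-n}$ in absolute value. Therefore
$$|\langle F_A,P_\mu-P_\nu\rangle|\le2\eta.\tag{4}$$
By (2), a packet of class $j$ satisfies the following.

- If $j=j_i$, then $|\mathbb EG_i|\le2\rho_i$.
- If $j>j_i$, then $|\mathbb EG_i-1|\le\rho_i$.
- If $j<j_i$, then $\mathbb EG_i$ has the sign of $-\sigma_{j_i}\sigma_j$.

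Note also that $\sum_{i\ge2}\rho_i\le\eta/2$.

*3) The contribution of each class to (4).* Consider a packet in the shared class $j_i$. The factors of $\mathbb EF_A$ with index above $i$ have product at most 2. Hence
$$|\mathbb EF_A|\le2\cdot2\rho_i\cdot(\rho_1\cdots\rho_{i-1})^{-n}=4\eta .$$
All shared classes together thus contribute at most $8\eta$ in absolute value.

In class $\ell$ we have $0\le\mathbb EF_A\le2$ and $|\mathbb EF_\emptyset-1|\le\eta$. This class contributes at most $2M$ in absolute value, and for $A=\emptyset$ its contribution is within $2\eta$ of $\mu[u]-\nu[u]$.

For a private class $j$, let $c_j$ be its contribution when $A=\emptyset$. Only one mixture is present in this class, and $\mathbb EF_\emptyset$ has constant sign on it. So all the terms that make up $c_j$ have the same sign. By (2), the contribution for general $A$ is therefore $\theta_{A,j}\,c_j\,z_A^{\ell-j}$, where $z_A=\prod_{i\in A}\rho_i^{-1}$ and $\frac12\le|\theta_{A,j}|\le1$.

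With sums over the private classes, (4) now yields
$$\mu[u]-\nu[u]\le12\eta+\sum_j|c_j|,\qquad\Big|\sum_j\theta_{A,j}\,c_j\,z_A^{\ell-j}\Big|\le2M+10\eta.\tag{5}$$

*4) Bounding the private classes.* The values $z_A$ of two distinct sets differ by a factor of at least $1/\rho_1>16m^2$, as one sees from the largest element of their symmetric difference. Suppose that at least $m$ sets $A$ have $z_A\ge z$. Then (5) and Lemma 9 (which is not needed if $m=0$) give
$$\mu[u]-\nu[u]\le12\eta+8k(2M+10\eta)/z .$$

If $\nu[u]>0$, then $m\le2^r-2$ by (3). We can avoid the sets $\emptyset$ and $\{1\}$ and take $z=1/\eta$. This gives $\mu[u]-\nu[u]\le36k\eta\le\varepsilon$.

If $\nu[u]=0$, then $m\le2^r-1$. We can avoid $\emptyset$ and take $z=64k$. This gives $M\le12\eta+(2M+10\eta)/8$, so $M\le18\eta\le\varepsilon$. ∎

Together with Section IV, this proves the main result.

**Theorem 11.** *For all sufficiently large $n$, an exact tracing scheme for $k$ sources with $b$ header bits exists if and only if $b\ge k$. For every fixed $b\ge k$, the least number of packets of such a scheme is $2^{\Theta(n^k)}$, and a uniform scheme attains this order.*

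*Proof.* The lower bounds are Theorems 7 and 8 with $L=1/\beta$. In Construction A we have $\log(1/\eta)=O(n)$, so by induction $\log(1/\rho_i)=O(n^{i-1})$. Thus $\log(1/\delta)=O(n^k)$, and Lemmas 4 and 10 apply. Any further header bits are ignored. ∎

## VI. Longer Headers and Paths of Equal Length

### A. Counter-based construction

We next show that the factor $1/B$ in Theorem 8 is also correct. For a single path, Adler [1] uses a hop counter to divide the routers among $D$ classes. We give each of the $k$ bits its own counter.

**Construction B.** Let $D\ge1$, $p=1/(2D)$ and $m=\lceil n/D\rceil$. Writing $\Lambda_i=3(4/\rho_i)^m$, define
$$\rho_1=\frac12,\qquad\delta_1=\frac{\beta p^k}{3\Lambda_1},\qquad\rho_i=\frac{p\,\delta_{i-1}}5,\qquad\delta_i=\frac{\rho_i}{\Lambda_i}\quad(2\le i\le k).$$
The header has $k$ fields, each of the form $(c,y)\in\{0,\dots,D-1\}\times\{0,1\}$. On an edge of direction $a$, the fields are updated independently. With probability $p$, field $i$ becomes $(0,a)$. Otherwise it makes a *regular move*:

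- if $c<D-1$, it becomes $(c+1,y)$;
- if $c=D-1$, it becomes $(0,y)$ with probability $\rho_i$, and $(0,a)$ with probability $1-\rho_i$. □

**Lemma 12.** *For each field $i$ there are functions $f_v$ of its received value, indexed by the non-root nodes $v$, with $\|f_v\|_\infty\le\Lambda_i$ and the following property. If $v'$ is the sibling of $v$, then every packet from a source below $v$ satisfies*
$$0\le\mathbb Ef_{v'}\le\rho_i,\qquad p+\mathbb Ef_{v'}\le\mathbb Ef_v\le1 .$$

*Proof.* Let $S_a$ be the transition operator of a regular move, acting on functions. A full move acts as $(1-p)S_a$ modulo constants. View a function as $D$ blocks, one for each value of $c$. The operator $S_a$ is invertible. Its inverse shifts the blocks cyclically and changes only the block that wraps around, whose maximum norm grows by a factor of at most $2/\rho_i$.

Let $v=ua$ with $u=u_1\cdots u_j$, and let $g$ be the indicator of $(0,a)$. Put
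$$f=(1-p)^{-j}S_{u_1}^{-1}\cdots S_{u_j}^{-1}g .$$
Each block wraps around at most $m$ times, and $(1-p)^D\ge\frac12$. Hence $\|f\|_\infty\le(4/\rho_i)^m$. The expectation of $f$ at the root, as a function of the field's value at $u$, equals $g$ plus a constant. This constant has absolute value at most $\|f\|_\infty+1$. Subtract it from $f$ to obtain $f_v$.

For a packet from below $v$, the numbers $\mathbb Ef_v$ and $\mathbb Ef_{v'}$ are now the probabilities that the field at $u$ equals $(0,a)$ and $(0,1-a)$, respectively. Let $\pi$ be the probability that the counter at $v$ is $D-1$. The first probability is at least $p+(1-p)(1-\rho_i)\pi$, and the second is at most $(1-p)\rho_i\pi$. Since $\rho_i\le\frac12$, the lemma follows. ∎

An *$r$-vector* is a nonnegative combination, with total weight at most 1, of the laws of the first $r$ received fields of packets whose sources form an antichain of size at most $r$.

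**Lemma 13.** *Let $1\le r\le k$. Given a vector $\hat P$ within distance $\delta_r$ of an unknown $r$-vector $P$, one can find at most $3^{r-1}$ leaves such that every source of $P$ with weight at least $\beta p^{k-r}$ is a prefix of one of them.*

*Proof.* We use induction on $r$, with the functions $f_v$ of field $r$.

For $r=1$, walk from the root to a leaf, always moving to a child $v$ that maximizes $\langle f_v,\hat P\rangle$. Suppose that the source has weight at least $\beta p^{k-1}$. Until the walk reaches it, the correct child wins by at least $\beta p^k-2\Lambda_1\delta_1>0$.

Let $r\ge2$. Define two kinds of vectors on the first $r-1$ fields,
$$\hat P'(s)=\sum_{s_r}\hat P(s,s_r),\qquad\hat P_v(s)=\sum_{s_r}\hat P(s,s_r)f_v(s_r).$$
Walk down from the root as follows. If the current node has a child $v$ with $\|\hat P_v\|\le2\rho_r$, move to the sibling of $v$, and otherwise stop. Let $u$ be the final node. Apply the induction hypothesis to $\hat P'$ and, if $u$ is not a leaf, to $\hat P_{u0}$ and $\hat P_{u1}$. Return the union of these lists.

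Suppose first that $P$ has fewer than $r$ sources, or has a source of weight at most $4\rho_r/p=\frac45\delta_{r-1}$. In the latter case delete that source, whose weight is less than $\beta p^k$. In both cases $\hat P'$ is within $\frac45\delta_{r-1}+\delta_r\le\delta_{r-1}$ of an $(r-1)$-vector that retains all the required sources with their weights. So the first list suffices.

Otherwise $P$ has $r$ sources, each of weight greater than $4\rho_r/p$. Let $u^*$ be their longest common prefix, and let $v$ be a child of a prefix of $u^*$. By Lemma 12, $\hat P_v$ is within $\rho_r+\Lambda_r\delta_r=2\rho_r$ of a vector that consists only of the sources below $v$, with weights multiplied by factors in $[p,1]$. Hence $\|\hat P_v\|\le2\rho_r$ if and only if no source lies below $v$, and the walk stops at $u^*$. Each child of $u^*$ has at most $r-1$ sources below it, and $2\rho_r\le\delta_{r-1}$. So the other two lists suffice. ∎

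**Theorem 14.** *Fix $L\ge3^{k-1}$. There is a constant $c>0$ such that, for all large $n$ and $2^k\le B\le cn$, the least number of packets of an $L$-list tracing scheme with $B$ header values is $2^{\Theta(n^k/B)}$. A uniform scheme attains this order.*

*Proof.* For small $c$ we have $h_0\le n/2$, and Theorem 8 gives the lower bound.

For the upper bound, use Construction B with $D=\lfloor B^{1/k}/2\rfloor$, and identify every surplus header value with one fixed value. By Lemmas 2 and 13, $\lceil9B/\delta_k^2\rceil$ packets suffice. Since $D\le\sqrt n$, we have $\log(1/\delta_1)=O(m)$. Since $\delta_{i-1}\le p$, we have $\log(1/\delta_i)=O(m\log(1/\delta_{i-1}))$. Thus $\log T=O(m^k)=O(n^k/B)$. ∎

### B. Moment-based construction

The proof of Theorem 7 uses sources close to the victim, and this is essential. If all sources are leaves, a logarithmic number of bits suffices, even with worst-case paths and forged headers.

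The multi-path schemes of [1], [2] rest on Vandermonde-type systems, and so does the next one. It uses the standard fact that a binomial law with $2k-1$ trials records the first $2k-1$ powers of its parameter (see, e.g., [9]).

**Construction C.** Let $d=2k-1$, $\kappa=(4\cdot3^n)^{-d}$ and $\rho=\varepsilon\kappa/12$. The header is an integer $s\in\{0,\dots,d\}$. An edge of direction $a$ performs two steps.

1. With probability $1-\rho$, it *resets* $s$ to $d(1-a)$.
2. It forms $d$ bits of which $s$ are ones, replaces each bit by $a$ independently with probability $2/3$, and forwards the number of ones. □

**Lemma 15.** *For mixtures whose sources are leaves, Construction C is $\rho^n$-separating.*

*Proof.* Let $\mathrm{Bin}(t)$ be the binomial law with parameters $d$ and $t$. The second step maps $\mathrm{Bin}(t)$ to $\mathrm{Bin}(\phi_a(t))$, where $\phi_a(t)=(t+2a)/3$. For $u=u_1\cdots u_j$ with $j<n$, put $\phi_u=\phi_{u_1}\circ\dots\circ\phi_{u_j}$ and
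$$I_u=[\phi_u(\tfrac13),\phi_u(\tfrac23)],\qquad w_u=\mathrm{Bin}(\phi_u(\tfrac23))-\mathrm{Bin}(\phi_u(\tfrac13)).$$
The $I_u$ are the middle thirds in the construction of the Cantor set. Their lengths and mutual distances are at least $3^{-n}$. Conditioning on the reset nearest to the root shows that, for leaves $x\succeq u1$ and $x'\succeq u0$,
$$q_x-q_{x'}=\rho^{|u|}(w_u+e)\quad\text{with }\|e\|\le4\rho.\tag{6}$$

We claim that any set $U$ of at most $d$ non-leaf nodes and any real numbers $c_u$ satisfy
$$\Big\|\sum_{u\in U}c_uw_u\Big\|\ge\kappa\sum_{u\in U}|c_u|.\tag{7}$$
Choose a polynomial $\psi$ with $\psi(0)=0$ and $\psi'(t)=\pm\prod_i(t-y_i)$ such that $c_u\psi'\ge0$ on each $I_u$. At most $d-1$ roots $y_i$ are needed, each midway between two consecutive intervals of $U$. Then $|\psi'|\ge(3^{-n}/2)^{d-1}$ on these intervals, and the coefficients of $\psi$ satisfy $\sum_j|\psi_j|\le2^{d-1}$. The function $f(s)=\sum_j\psi_j\binom sj/\binom dj$ has $\|f\|_\infty\le2^{d-1}$ and $\langle f,\mathrm{Bin}(t)\rangle=\psi(t)$. So $\langle f,w_u\rangle=\int_{I_u}\psi'$, and (7) follows.

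Now let $\|P_\mu-P_\nu\|\le2\rho^n$, and write $\Delta[v]=\mu[v]-\nu[v]$. Let $S$ be the set of sources of the two mixtures. Let $U$ be the set of nodes both of whose children have members of $S$ below them, so $|U|=|S|-1\le d$. Let $\lambda(v)$ be the lexicographically first member of $S$ below $v$. Telescoping along the path to each $x\in S$, and using $\sum_{x\in S}\Delta[x]=0$, we get for every function $g$ on $S$
$$\sum_{x\in S}\Delta[x]\,g(x)=\sum_{u\in U}\Delta[u1]\big(g(\lambda(u1))-g(\lambda(u0))\big).\tag{8}$$

An initial header matters only if no reset occurs, so $\|q_{x,s}-q_x\|\le2\rho^n$. Hence $\|\sum_x\Delta[x]q_x\|\le6\rho^n$. Apply (8) with $g(x)=q_x$, and then (6) and (7). Since $4\rho\le\kappa/2$, this gives
$$\frac\kappa2\,\rho^{n-1}\sum_{u\in U}|\Delta[u1]|\le6\rho^n,\qquad\text{that is,}\qquad\sum_{u\in U}|\Delta[u1]|\le\varepsilon .$$
Finally, taking $g(x)$ in (8) to be the indicator of $v\preceq x$ shows that $|\Delta[v]|\le\varepsilon$ for every node $v$. ∎

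For the converse we use the following case of the van Kampen–Flores theorem [4], [6] (see [8, Ch. 5]). Given $2k+1$ points in $\mathbb R^{2k-2}$, there are two disjoint sets of at most $k$ indices each whose points have intersecting convex hulls.

**Theorem 16.** *Let $2^n>2k$, and suppose that all sources are leaves. An exact tracing scheme exists if and only if $B\ge2k$. In that case there is a uniform one with $2^{O(n^2)}$ packets.*

*Proof.* Sufficiency follows from Lemmas 4 and 15, since $\log(1/\rho)=O(n)$.

If $B\le2k-1$, the points $q_x$ lie in an affine space of dimension at most $2k-2$. So there are mixtures $\mu,\nu$, supported on disjoint sets of leaves, with $P_\mu=P_\nu$. Attacks drawn independently from $\mu$ and from $\nu$ give the same law of received headers. As $\beta\le1/k$, every attack has a heavy source, so a correct output is a nonempty set of true sources. No output is correct in both cases, and the two success probabilities cannot both be at least $2/3$. ∎

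## VII. Conclusion

We determined the header length needed to trace $k$ sources that forge their headers. It is $k$ bits when the sources may be anywhere in the tree, and $\lceil\log 2k\rceil$ bits when they are all leaves. In the first case we also determined the order of $\log T$, which is $n^k$ for every fixed header length that permits tracing.

Several quantitative questions remain. The constants in our upper and lower bounds on $\log T$ differ by factors that depend on $k$ and $\beta$. When $B$ grows with $n$, the matching upper bound is proved only for lists of size $3^{k-1}$, which may contain false paths, and we do not know whether exact tracing achieves it. Finally, we have not shown that the $2^{O(n^2)}$ packets of Theorem 16 are necessary.

## References

[1] M. Adler, "Trade-offs in probabilistic packet marking for IP traceback," *J. ACM*, vol. 52, no. 2, 2005. Preliminary version in *Proc. STOC*, 2002.

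[2] M. Adler, J. Edmonds, and J. Matoušek, "Towards asymptotic optimality in probabilistic packet marking," in *Proc. STOC*, 2005.

[3] H. Burch and B. Cheswick, "Tracing anonymous packets to their approximate source," in *Proc. USENIX LISA*, 2000.

[4] A. Flores, "Über $n$-dimensionale Komplexe, die im $R_{2n+1}$ absolut selbstverschlungen sind," *Ergeb. Math. Kolloq.*, vol. 6, 1933/34.

[5] M. T. Goodrich, "Probabilistic packet marking for large-scale IP traceback," *IEEE/ACM Trans. Netw.*, vol. 16, no. 1, 2008.

[6] E. R. van Kampen, "Komplexe in euklidischen Räumen," *Abh. Math. Sem. Univ. Hamburg*, vol. 9, 1933.

[7] K. Park and H. Lee, "On the effectiveness of probabilistic packet marking for IP traceback under denial of service attack," in *Proc. IEEE INFOCOM*, 2001.

[8] J. Matoušek, *Using the Borsuk–Ulam Theorem*. Springer, 2003.

[9] Y. Rabani, L. J. Schulman, and C. Swamy, "Learning mixtures of arbitrary distributions over large discrete domains," in *Proc. ITCS*, 2014. arXiv:1212.1527.

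[10] S. Savage, D. Wetherall, A. Karlin, and T. Anderson, "Practical network support for IP traceback," in *Proc. ACM SIGCOMM*, 2000.

[11] D. X. Song and A. Perrig, "Advanced and authenticated marking schemes for IP traceback," in *Proc. IEEE INFOCOM*, 2001.
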